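\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Platform-Mediated Price Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that decides which firms each individual sees also decides who competes with whom. The leading characterizations of optimal many-to-many matchings assume that firms' prices do not respond. I solve the platform's problem when they do, in the Butters model of price competition with privately known costs. The platform may choose any matching, any disclosure of data to firms, and any equilibrium. I show that transaction prices always satisfy a maximal inequality, which bounds industry profit by an entropy of the cost of the product sold. The bound is attained when everyone is shown the same list of firms. Under a standard regularity condition, a flat listing fee is therefore optimal among all mechanisms: exactly with a continuum of firms, and up to $O(n^{-1/2})$ with $n$ firms. When the platform also screens individuals, the conclusion can reverse, and threshold matchings can be strictly suboptimal. I apply the results to cable packages and to a retail platform that sells its own product.
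\end{abstract}

A retail platform can show a different set of sellers to every customer. It can give some sellers a captive audience, arrange for others to meet only expensive rivals, and tell each seller as much or as little as it likes about who is looking. Since the platform collects fees from sellers, it has an interest in using these powers to keep prices high. How far it can do so is a basic question for the design and regulation of platforms.

Valenzuela-Stookey (2020) brought competition between firms into the theory of many-to-many matching. He shows that optimal matchings have a threshold structure, and uses this to study vertical integration. Competition enters his general model through a reduced-form externality. In his retail application, CES demand makes each firm's price independent of the matching. The platform can thus redirect demand, but it cannot soften price competition.

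Allowing prices to respond raises a serious difficulty. A matching is a pattern of consideration sets, and price equilibria are known only for special patterns (Armstrong and Vickers, 2022). One cannot compute the equilibrium for each matching and then optimize.

This paper solves the platform's problem without computing those equilibria. Firms are small and have heterogeneous costs. Each product suits a given individual with small probability, and she buys the cheapest suitable product that she is shown. Let $P$ and $C$ be the price and cost of the product she buys, both set to her valuation if she buys nothing. I show that for every matching, every information structure and every equilibrium,
\[
\E[C\mid P>x]\ \ge\ x\qquad\text{for all prices }x \text{ below her valuation}.
\]
This yields a tight bound on prices and profits, attained by showing everyone the same list (Theorem \ref{thm:bound}). It also yields the optimal mechanism when costs are private. The platform posts one fee, shows every firm that pays to every individual, and discloses nothing (Theorem \ref{thm:fee}).

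The intuition is a form of size-biased sampling. A firm gains from a price cut in proportion to the number of rivals priced just below it. Suppose the platform thins out the offers near some price for certain individuals, and crowds them for others. Most of the offers then sit in the crowded places, so the average firm has more to gain from undercutting. Treating individuals alike minimizes this temptation.

I then identify the limits of the result. With finitely many firms, the bound on profit holds up to $2\sqrt\rho$, where $\rho$ is the largest probability with which anyone can predict that a product will suit. When the platform puts different weights on different individuals, it can profit from moving price competition from one group to another. It does so with matchings that are not nested, so threshold matchings cease to be optimal. I prove this by construction, but I do not characterize the optimum in that case.

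There are two applications, both with identical independent firms. The first allows arbitrary payoffs from a transaction, and shows that threshold matchings generate every distribution of prices that any design can generate. The second concerns a platform that controls the price of a product of its own. The platform charges the monopoly price and removes independent firms from the list, which harms individuals.

The model of the platform descends from Gomes and Pavan (2016) and Valenzuela-Stookey (2020). The pricing game is that of Butters (1977); see also Burdett and Judd (1983). Eliaz and Spiegler (2011) study a search engine that chooses a single pool of firms, and find that it degrades the pool to raise prices. Elliott, Galeotti, Koh and Li (2023) and Li (2026) study the design of consideration sets by a platform that knows individuals' valuations, the former together with information design and the latter in monopoly and duopoly. Here the platform does not know which products will suit, and it must elicit costs from many firms.

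The closest result is that of Bergemann, Brooks and Morris (2021). For identical firms and a given distribution of the number of quotes, they bound prices across all information structures. I borrow their strategy of adding up one family of price cuts over all firms. In their extremal construction, firms receive signals about the realized number of quotes. Here that number is Poisson given everything that firms and the platform know. This leads to a different bound, one which allows for heterogeneous costs and is attained with no information at all. The particular price cut that I use is a truncated version of the random deviation in Syrgkanis and Tardos (2013).

Section \ref{sec:model} contains the model and the main theorems. Section \ref{sec:finite} treats finitely many firms, and Section \ref{sec:apps} gives the applications.

\section{The basic model}\label{sec:model}

There is a unit mass of individuals, indexed by $i$. The set of firms carries an atomless measure $\lambda$ with total mass $\Lambda<\infty$. A \emph{matching} is a measurable function $a(i,j)\in[0,1]$, the probability that firm $j$ is in the matching set of individual $i$. A matching is a \emph{common list} if it does not depend on $i$. With firms labeled by $j\in[0,\Lambda]$ in order of cost, it is a \emph{threshold matching} if $a(i,j)=\one\{j\le K_i\}$ for some cutoffs $K_i$.

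\subsection{Payoffs}

The products in $i$'s matching set that suit her form a Poisson process with intensity $a(i,j)\,d\lambda(j)$. Thus $\lambda$ measures salience. She wants one unit, and values suitable products at $1$ and others at $0$. She buys the cheapest suitable product, breaking ties uniformly. Firm $j$ has constant marginal cost $c_j\in[0,1)$.\footnote{This covers differences in quality. A product worth $v_j\le1$ that costs $c_j$ is equivalent to one worth $1$ that costs $c_j+1-v_j$.}

A \emph{design} consists of a matching and, for each firm, a signal about $i$. Firm $j$ sets a price $p(i,j)\in[0,1]$ as a function of its signal. Prices are \emph{uniform} if the signals are uninformative. The index $i$ may include any random variables used by the platform or the firms, so correlated strategies are covered. It does not reveal which products will suit.

Let $d_i(z)$ be the probability that $i$ buys a suitable product offered at price $z$. In an \emph{equilibrium}, almost every firm maximizes
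\[
\E\big[a(i,j)\,(p(i,j)-c_j)\,d_i(p(i,j))\big]
\]
over functions of its signal. The probability that $i$ finds nothing suitable at a price of $z$ or less is
\[
y_i(z)=\exp\Big(-\int a(i,j)\one\{p(i,j)\le z\}\,d\lambda(j)\Big).
\]
Since $d_i(z)\ge y_i(z)\ge e^{-\Lambda}$, no firm prices below cost.

Let $P$ and $C$ be the price and cost of the product bought by a random individual, with $P=C=1$ if she buys nothing. Individuals' surplus is $CS=\E[1-P]$, and industry profit before fees is $\Pi=\E[P-C]$. Write $Y(x)=\Pr(P>x)$ and $F(c)=\Pr(C>c)$.

\subsection{Equilibrium prices}

The following lemma is the main step. A direct appeal to first-order conditions would require smoothness that arbitrary designs need not have, so the proof uses discrete price cuts.

\begin{lemma}\label{lem:max}
In any equilibrium of any design, $\E[(C-x)\one\{P>x\}]\ge0$ for all $x\in[0,1)$.
\end{lemma}

\begin{proof}
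Let $\Pi_x=\E[(P-C)\one\{P>x\}]$ be the profit earned at prices above $x$. The claim is that $\Pi_x\le\E(P-x)^+$. Fix $\eps\in(0,1)$ and let $\delta=-\log(1-\eps)$. For each pair $(i,j)$ with $p=p(i,j)>x$, define the interval
\[
I_{ij}=\big(p-\eps(p-c_j),\ p\big),
\]
and let $I_{ij}$ be empty for all other pairs. Every such interval lies in $((1-\eps)x,1)$, and integrals in $z$ are over this range. Put
\[
A_i(z)=\int a(i,j)\one\{z\in I_{ij}\}\,d\lambda(j),\qquad \hat y_i(z)=y_i(\max\{z,x\}).
\]

Suppose that whenever $I_{ij}$ is nonempty, firm $j$ instead draws its price $z$ from $I_{ij}$ with density $1/(\delta(z-c_j))$. This is feasible, since $I_{ij}$ depends only on the firm's own price and cost. The firm then earns at least $\delta^{-1}a(i,j)\int_{I_{ij}}y_i(z)\,dz$ from $i$. The deviation is not profitable, and $y_i\ge\hat y_i$. Integrating over firms gives
\begin{equation}\label{eq:dev}
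\E\int\hat y_i(z)A_i(z)\,dz\ \le\ \delta\,\Pi_x .
\end{equation}

Let $T_i(z)$ be the probability that $i$ buys from a firm $j$ with $z\in I_{ij}$. The length of $I_{ij}$ is $\eps$ times the firm's margin, so $\E\int T_i(z)\,dz=\eps\Pi_x$. All the firms in question charge more than $\max\{z,x\}$. For $i$ to buy from one of them, one of them must suit her, and no product priced at or below $\max\{z,x\}$ may suit her. These events are independent. Hence
\begin{equation}\label{eq:border}
T_i(z)\ \le\ \hat y_i(z)\big(1-e^{-A_i(z)}\big).
\end{equation}

By concavity, $1-e^{-A}\le\eps+(1-\eps)(A-\delta)$. Substitute this in (\ref{eq:border}), integrate, and apply (\ref{eq:dev}):
\[
\eps\Pi_x\le\big(\eps-(1-\eps)\delta\big)B+(1-\eps)\delta\,\Pi_x,
\]
where $B=\E\int\hat y_i(z)\,dz=\E(P-x)^++\eps xY(x)$. Since $\eps>(1-\eps)\delta$, this says that $\Pi_x\le B$. Let $\eps\to0$.
\end{proof}

Lemma \ref{lem:max} has the form of Doob's maximal inequality, and the passage from there to stochastic dominance is classical (Blackwell and Dubins, 1963). Define
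\[
m(u)=\frac1u\int_0^1\min\{F(c),u\}\,dc,\qquad H=-\int_0^1F(c)\log F(c)\,dc .
\]
Here $m(u)$ is the mean of the highest fraction $u$ of realizations of $C$, and it is nonincreasing in $u$. The quantity $H$ is the cumulative residual entropy of $C$ (Rao, Chen, Vemuri and Wang, 2004). Let $Z$ be uniform on $(0,1)$.

\begin{theorem}\label{thm:bound}
In any equilibrium of any design, $P$ is first-order stochastically dominated by $m(Z)$, and
\[
\Pi\le H .
\]
Every common list has an equilibrium in uniform prices in which $P$ is distributed as $m(Z)$ and $\Pi=H$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:max},
\[
xY(x)\le\int_0^1\Pr(C>c,\ P>x)\,dc\le\int_0^1\min\{F(c),Y(x)\}\,dc .
\]
So $x\le m(Y(x))$, and hence $Y(x)\le\Pr(m(Z)\ge x)$ for all $x<1$. This is the dominance claim. Since $\int_0^1u^{-1}\min\{F,u\}\,du=F-F\log F$, we have $\E P\le\E\,m(Z)=\E C+H$.

Now take a common list of mass $K$. Rank the listed firms by $t\in[0,K]$ so that their cost $c(t)$ is nondecreasing, and set $c(t)=1$ for $t>K$. Let the firm of rank $t$ charge
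\[
p(t)=\int_t^\infty c(u)e^{t-u}\,du .
\]
On $[0,K]$ this function is continuous and strictly increasing, because $p'=p-c>0$ almost everywhere, and $p(K)=1$. A firm with cost $c$ that charges $p(t)$ earns
\begin{equation}\label{eq:mimic}
(p(t)-c)e^{-t}=\int_t^\infty(c(u)-c)e^{-u}\,du .
\end{equation}
The derivative in $t$ is $(c-c(t))e^{-t}$, so the firm's own rank is optimal. Prices below $p(0)$ bring no further sales. We therefore have an equilibrium. In it, $C=c(T)$ and $P=p(T)=m(e^{-T})$, where $T$ is a standard exponential variable.
\end{proof}

Since $-F\log F\le1/e$, no design gives firms more than a fraction $1/e$ of individuals' total valuation. With zero costs, a common list of mass one gives them exactly this much.

\subsection{Optimal matchings}

Suppose now that costs are private information. The mass of firms with cost at most $c$ is $G(c)$, which has a continuous and positive density $g$ on $[0,1]$.

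In a \emph{mechanism}, each firm either stays out and receives zero, or reports a cost and pays a fee that depends on the report. It is then assigned, possibly at random, an audience $a(\cdot,j)$ and a signal. After that it sets whatever prices it likes. Neither fees nor matches depend on the prices set or the sales made; I am studying what the platform can achieve through the matching itself. The platform selects the equilibrium, so it is enough to consider truthful reports.

Let $U(c)$ be the payoff of a firm with cost $c$, net of fees. The platform maximizes
\[
\text{fees}\ +\ \alpha\,CS\ +\ \int\beta(c)U(c)\,dG(c).
\]
The weight $\alpha<1$ reflects the value of attracting individuals, and I write $\theta=1-\alpha$. The share $\beta(c)\in[0,1]$ is the platform's stake in firms with cost $c$, which continue to price independently. Define
\[
h(c)=\frac1{g(c)}\int_0^c(1-\beta)\,dG .
\]

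\noindent\textbf{Regularity.} The function $h$ is nondecreasing.
\vspace{2mm}

Note that $h$ is the product of $G/g$ and the average of $1-\beta$ over $[0,c]$. Regularity therefore holds whenever $G$ is log-concave and $\beta$ is nonincreasing. This includes the case $\beta=0$.

\begin{theorem}\label{thm:fee}
Assume Regularity, and let $c^*$ be the smallest solution in $(0,1]$ of
\begin{equation}\label{eq:cutoff}
(1-c)\big(1-\theta G(c)\big)=h(c).
\end{equation}
It is optimal among all mechanisms to post the fee $(1-c^*)e^{-G(c^*)}$, to match every firm that pays it with every individual, and to disclose nothing. The firms that join are those with $c\le c^*$. All optimal mechanisms induce the same distribution of $P$ and the same distribution of $C$.
\end{theorem}

\begin{proof}
\textit{Step 1. An upper bound.} Take any mechanism, and let $Q(c)$ be the expected sales of a firm with cost $c$. This firm can copy both the report and the prices of a firm with cost $c'$. Thus $U(c)\ge U(c')+(c'-c)Q(c')$. As in Myerson (1981), this and $U\ge0$ imply $U(c)\ge\int_c^1Q$. Changing the order of integration,
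\[
\int(1-\beta)U\,dG\ \ge\ \int hQ\,dG .
\]
For $c<1$ we have $F(c)=1-\int_0^cQ\,dG$. Put $N=-\log F$, extended continuously to $c=1$, and let $K=N(1)$. Then $N$ is continuous and nondecreasing. Moreover $N\le G$, because an individual can buy a product with cost at most $c$ only if such a product suits her.

The platform's payoff is
\[
\Pi+\alpha CS-\int(1-\beta)U\,dG=\alpha\E[1-C]+\theta\Pi-\int(1-\beta)U\,dG .
\]
Let $w(n)=\alpha(1-e^{-n})+\theta ne^{-n}$. By Theorem \ref{thm:bound}, the payoff is at most
\begin{align*}
V(N)&=\int_0^1w(N)\,dc-\int_0^1h\,d(1-e^{-N})\\
&=\int_0^1w(N)\,dc-\int_0^1\big(e^{-N}-e^{-K}\big)\,dh ,
\end{align*}
where the integration by parts uses $h(0)=0$.

\textit{Step 2. Maximizing the bound.} Since $w'(n)=e^{-n}(1-\theta n)$, the function $w$ is strictly increasing up to $1/\theta$ and strictly decreasing afterwards. If $K>1/\theta$, replace $N$ by $\min\{N,1/\theta\}$. This strictly raises the first integral in the last line and, by Regularity, weakly lowers the second. If $K\le1/\theta$, replacing $N$ by $\min\{G,K\}$ has the same effects, unless the two functions coincide.

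It remains to maximize $W(c)=V(\min\{G,G(c)\})$. We have
\[
W(c)=\int_0^cw(G(t))\,dt+(1-c)\,w(G(c))-\int_0^che^{-G}\,dG ,
\]
so that
\[
W'(c)=g(c)e^{-G(c)}\big[(1-c)(1-\theta G(c))-h(c)\big].
\]
The bracket is continuous, positive at $0$, and nonpositive at $1$. It is strictly decreasing while $\theta G\le1$, and negative when $\theta G>1$ and $c<1$. Hence $c^*$ exists, and $\min\{G,G(c^*)\}$ is the unique maximizer of $V$.

\textit{Step 3. Attaining the bound.} Post the stated fee. Suppose that the firms with $c\le c^*$ join and price as in the proof of Theorem \ref{thm:bound}. By (\ref{eq:mimic}), a firm with $c>c^*$ could earn at most $(1-c)e^{-G(c^*)}$ by joining, which is less than the fee. A firm with $c\le c^*$ sells $Q(c)=e^{-G(c)}$ and earns the fee plus $\int_c^{c^*}e^{-G(t)}\,dt$. So this is an equilibrium, and every inequality in Step 1 is an equality.

Finally, any optimal mechanism must have $N=\min\{G,G(c^*)\}$ and $\Pi=H$. By Theorem \ref{thm:bound}, $P$ is then distributed as $m(Z)$.
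\end{proof}

\subsection{Comparative statics}

In this environment, a ban on personalized lists or on sharing data with firms costs the platform nothing and protects no one. The platform exercises its market power entirely through exclusion. Efficiency requires that every firm be listed. The platform never lists a mass greater than $1/\theta$, even if it captures all profits.

\begin{corollary}\label{cor:cs}
Suppose that $\alpha$ rises, or that $\beta$ rises pointwise, and that Regularity holds before and after the change. Then $c^*$ weakly rises, and prices fall in the sense of first-order stochastic dominance.
\end{corollary}

\begin{proof}
The left side of (\ref{eq:cutoff}) is increasing in $\alpha$, and the right side is decreasing in $\beta$. A higher $c^*$ lowers $F=e^{-\min\{G,G(c^*)\}}$ pointwise, and hence lowers $m$.
\end{proof}

For example, suppose that $G$ is log-concave and the platform acquires the most efficient firms, so that $\beta(c)$ changes from $0$ to $\one\{c\le c_1\}$. It does not matter whether the platform also observes their costs, since Step 1 then uses only the incentive constraints of the other firms. The platform does not divert demand toward its acquisitions, and individuals weakly gain. Section \ref{sec:hybrid} shows that control over prices changes this conclusion.

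\subsection{Individuals with private information}

So far the platform has put the same weight on every individual. Suppose instead that there are $M$ groups, with masses $\mu_\ell>0$ and weights $\alpha_1<\dots<\alpha_M\le1$. Let all costs be zero, so that fees can extract all profit. The platform maximizes
\begin{equation}\label{eq:groups}
\sum_\ell\mu_\ell\,(\alpha_\ell CS_\ell+\Pi_\ell),
\end{equation}
where $CS_\ell$ and $\Pi_\ell$ are surplus and profit per member of group $\ell$.

This objective arises when individuals are privately informed. Let a fraction $f_\ell$ of them shop $v_\ell$ times, with $v_\ell$ increasing, and let the platform sell subscriptions. Write $\varphi_\ell=v_\ell-(v_{\ell+1}-v_\ell)\sum_{k>\ell}f_k/f_\ell$ for the virtual value. Subscription revenue is at most $\sum f_\ell\varphi_\ell CS_\ell$, and this amount can be collected when $CS_\ell$ is nondecreasing in $\ell$. We obtain (\ref{eq:groups}) with $\mu_\ell\propto f_\ell v_\ell$ and $\alpha_\ell=\varphi_\ell/v_\ell$. The ordering of the weights is the condition that $\varphi/v$ be increasing, which also appears in Valenzuela-Stookey (2020).

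Threshold matchings have a simple equilibrium.

\begin{lemma}\label{lem:threshold}
Let costs be zero. Under any threshold matching, the uniform prices $p_j=e^{-j}$ form an equilibrium. An individual with cutoff $K$ buys with probability $1-e^{-K}$, yields profit $Ke^{-K}$, and has $\Pr(P>x)=\min\{1,e^{-K}/x\}$ for $x<1$. If there are finitely many cutoffs, this is true in every equilibrium with uniform prices.
\end{lemma}

\begin{proof}
By charging $e^{-s}$, firm $j$ earns $e^{-s}e^{-(K-s)^+}=\min\{e^{-s},e^{-K}\}$ from an individual with cutoff $K\ge j$. This is maximized at $s=j$, and the formulas follow. The last statement is proved in the Appendix.
\end{proof}

Among threshold matchings, then, the reduced form of Valenzuela-Stookey (2020) is exactly right: an individual with a matching set of size $K$ is worth $e^{-K}$ to each firm in it. The platform can nonetheless do better.

\begin{proposition}\label{prop:fail}
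Suppose that $M\ge2$, $\alpha_2<1$, and $\Lambda$ is sufficiently large. Then some matching has an equilibrium in uniform prices that gives a strictly higher value of (\ref{eq:groups}) than any uniform-price equilibrium of a threshold matching with finitely many cutoffs. In this equilibrium $CS_\ell$ is increasing in $\ell$.
\end{proposition}

\begin{proof}
Let $\theta_\ell=1-\alpha_\ell$, and take $\Lambda>1/\theta_\ell$ whenever $\theta_\ell>0$. By Lemma \ref{lem:threshold} and the shape of $w$, the best threshold matching has cutoffs $K_\ell=1/\theta_\ell$, with $K_M=\Lambda$ if $\theta_M=0$. Write
\[
q_\ell=\mu_\ell e^{-K_\ell},\qquad q=\sum_{\ell\ge2}q_\ell,\qquad \omega=\frac{q_1}{q_1+q}.
\]
Let $\kappa=1-\eps$ and $J=K_1/\kappa$, with $\eps$ small enough that $J<K_2$. Match each member of group $1$ with each firm $j\le J$ with probability $\kappa$, and leave the other groups alone. No matching set changes in size. Consider the strictly decreasing price schedule
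\[
p(j)=\frac{\kappa q_1+q}{\kappa q_1e^{\kappa j}+qe^{j}}\quad(j\le J),\qquad p(j)=p(J)e^{J-j}\quad(j>J).
\]

A firm charging $p(s)$ earns $e^{-K_\ell}p(s)e^{\min\{s,K_\ell\}}$ per matched member of group $\ell\ge2$. It earns $e^{-K_1}p(s)e^{\kappa\min\{s,J\}}$ per matched member of group $1$. The function $p(s)e^s$ is increasing on $[0,J]$ and constant afterwards, so each firm $j>J$ is optimizing. The total profit of a firm $j\le J$ is constant for $s\in[0,J]$ and nonincreasing afterwards, so these firms are optimizing too.

The probability of trade in each group is unchanged, so (\ref{eq:groups}) changes only through $\sum\theta_\ell\mu_\ell\Pi_\ell$. For $j\le J$ we have $p(j)e^j=1+\eps\omega j+O(\eps^2)$ and $p(j)e^{\kappa j}=1-\eps(1-\omega)j+O(\eps^2)$. Therefore
\begin{align*}
\mu_1\Pi_1&=q_1\int_0^J\kappa\,p(j)e^{\kappa j}\,dj=q_1K_1-\eps\omega qK_1^2/2+O(\eps^2),\\
\mu_\ell\Pi_\ell&=q_\ell\int_0^{K_\ell}p(j)e^{j}\,dj=q_\ell K_\ell+\eps\omega q_\ell K_1(K_\ell-K_1/2)+O(\eps^2)\qquad(\ell\ge2).
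\end{align*}
The derivative of (\ref{eq:groups}) at $\eps=0$ is
\[
\omega K_1\sum_{\ell\ge2}q_\ell\Big[\theta_\ell\big(K_\ell-\tfrac12K_1\big)-\tfrac12\Big].
\]
If $\theta_\ell>0$, the bracket equals $(1-K_1/K_\ell)/2>0$. If $\theta_M=0$, the last term of the sum is $-\mu_Me^{-\Lambda}/2$, which vanishes as $\Lambda$ grows. So the derivative is positive. At $\eps=0$, surplus $CS_\ell=1-(1+K_\ell)e^{-K_\ell}$ is strictly increasing in $\ell$, and this persists for small $\eps$.
\end{proof}

By rotating firms through the basic tier, the platform makes the high-priced firms reluctant to undercut one another, and this raises the whole price schedule faced by premium customers.

\section{Extension: finitely many firms}\label{sec:finite}

The results do not rely on the continuum. Let there be $n$ firms, each of which knows its own cost. The index $i$ now includes all costs, signals and prices. Given $i$, firm $j$ is matched with the individual and suits her with probability $a(i,j)\le\rho$, independently across firms. Some restriction on $\rho$ is needed: if $\rho=1$ and costs are zero, exclusive territories yield $\Pi=1$.

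\begin{proposition}\label{prop:finite}
\textit{(i)} In any equilibrium of any design, $\Pi\le H+2\sqrt\rho$.

\textit{(ii)} Suppose that costs are independent and private with distribution $G/\Lambda$, that each product suits with probability $\rho=\Lambda/n$, and that Regularity holds. Allow fees, matches and signals to depend on all reports. A flat fee with a common list comes within $O(n^{-1/2})$ of the payoff from any Bayesian incentive compatible and interim individually rational mechanism.
\end{proposition}

\begin{proof}
(i) We may assume $\rho<1/4$. Let
\[
L(u)=\frac{-\log(1-u)}{u}=\int_0^1\frac{ds}{1-us}.
\]
This function is increasing and log-convex with $L(0)=1$, so $L(u)L(v)\le L(u+v)$.

Follow the proof of Lemma \ref{lem:max} with $\eps=\sqrt\rho$. Replace integrals over firms by sums, and let $y_i(z)$ be the product of $1-a(i,j)$ over the firms with $p(i,j)\le z$. A firm that cuts its price to $z$ does not itself appear in this product, so (\ref{eq:dev}) still holds. Since $1-a\ge e^{-L(\rho)a}$ for $a\le\rho$, inequality (\ref{eq:border}) holds with $L(\rho)A_i$ in place of $A_i$.

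Put $\tau=\eps+\rho$ and $r=\tau L(\tau)$. Using $1-e^{-t}\le\tau+(1-\tau)(t-r)$, we obtain
\[
\eps\Pi_x\le\big(\tau-(1-\tau)r\big)B+(1-\tau)L(\rho)\,\delta\,\Pi_x .
\]
Now $L(\rho)\delta=\eps L(\rho)L(\eps)\le\eps r/\tau$, and $\tau>(1-\tau)r$. Hence $\Pi_x\le(\tau/\eps)B=(1+\sqrt\rho)B$. Since $B\le Y(x)$, it follows that
\[
\Pi_x\le\E(P-x)^++2\sqrt\rho\,Y(x).
\]
The proof of Theorem \ref{thm:bound} then shows that $P$ is dominated by $m(Z)+2\sqrt\rho$.

(ii) Let $U$ and $Q$ be interim payoffs and sales, averaged over firms and divided by $\rho$. By part (i), Step 1 of Theorem \ref{thm:fee} bounds the platform's payoff by $V(N)+2\theta\sqrt\rho$. Feasibility now requires $F\ge(1-G/n)^n$, and so $N\le L(\rho)G$. The functional $V$ is Lipschitz in the supremum norm, and $L(\rho)=1+O(1/n)$. By Step 2,
\[
V(N)\le V\big(N/L(\rho)\big)+O(1/n)\le W(c^*)+O(1/n).
\]

For the lower bound, let $y(c)=(1-G(c)/n)^{n-1}$. Post the fee $\rho(1-c^*)y(c^*)$, and do not reveal who joins. As in Step 3, it is an equilibrium for the firms with $c\le c^*$ to join and charge
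\[
c+\frac1{y(c)}\Big(\int_c^{c^*}y(t)\,dt+(1-c^*)y(c^*)\Big).
\]
Since $y=e^{-G}+O(1/n)$ uniformly, the platform receives $W(c^*)+O(1/n)$.
\end{proof}

\section{Applications}\label{sec:apps}

I return to the continuum. Throughout this section all costs are zero, so fees can extract firms' profits.

\subsection{Cable packages}

A distributor assembles channels into packages. Each channel chooses an advertising load, measured by revenue per viewer $p\in[0,1]$. Among the channels in her package that appeal to her, a viewer watches the one with the lightest load. The channels thus play the game of Section \ref{sec:model}.

The distributor receives $u(p)$ from a viewer who watches a channel with load $p$, and nothing from one who does not watch. The continuous function $u$ combines advertising revenue with the viewer's willingness to pay for the service. It need not be linear or monotone.\footnote{The same formulation covers a retail platform whose customers have downward-sloping demand. In that case $p$ is profit per customer as a fraction of monopoly profit.} An upper bound on prices is then not enough, and we need the exact set of attainable outcomes.

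\begin{proposition}\label{prop:replicate}
For any equilibrium of any design, there is a threshold matching whose equilibrium in Lemma \ref{lem:threshold} has the same probability of trade and the same distribution of transaction prices. Consequently, for every $u$ a common list is optimal, with a size $K\in[0,\Lambda]$ that maximizes $e^{-K}\int_0^Ku(e^{-s})e^s\,ds$.
\end{proposition}

\begin{proof}
Work with log prices $t\le0$. Let $N_i(t)$ be the mass of firms in $i$'s matching set with log price at most $t$. By Lemma \ref{lem:atoms} in the Appendix, $N_i$ is continuous and vanishes below $-\Lambda$. A firm with log price $t$ earns $r_i(t)=e^{t-N_i(t)}$ from $i$. Let $R=\E r_i$, and let $\Psi(dt)=\E[r_i(t)\,dN_i(t)]$ be the measure of profit earned at each log price. The main task is to show that $\Psi$ has a nondecreasing density.

Fix a small $b>0$. For $t<-b$, put $\Delta_i(t)=N_i(t+b)-N_i(t)$ and
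\[
S(t)=\E\int_t^{t+b}\big(r_i(s)-r_i(t)\big)\,dN_i(s)=\Psi(t,t+b]-\E[r_i(t)\Delta_i(t)] .
\]
Firms pricing in $(t,t+b]$ cannot gain by moving to $t$, so $S\ge0$.

\textit{Claim 1. The integral of $S$ over any compact subset of $(-\infty,0)$ is $O(b^3)$.} The same firms cannot gain by moving to $t+b$. Therefore
\[
S(t)\le\E\int_t^{t+b}\big(2r_i(s)-r_i(t)-r_i(t+b)\big)\,dN_i(s).
\]
Use $r_i\,dN_i=r_i\,ds-dr_i$, and write $v_i=\log(r_i(t+b)/r_i(t))=b-\Delta_i(t)$. The right side equals
\[
2\int_t^{t+b}R(s)\,ds-bR(t)-bR(t+b)+\E[r_i(t)\zeta(v_i)],
\]
where $\zeta(v)=v(1+e^v)-2(e^v-1)$. The function $\zeta$ is increasing and $v_i\le b$, so the last term is at most $\zeta(b)=O(b^3)$. Integrate the other terms against a smooth $\chi\ge0$ with compact support in $(-\infty,0)$. The result is
\[
\int R(s)\Big[2\int_{s-b}^s\chi-b\chi(s)-b\chi(s-b)\Big]ds ,
\]
which is $O(b^3)$ by the error bound for the trapezoid rule.

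\textit{Claim 2. $\Psi$ has a nondecreasing density $\psi$.} The product rule gives the following identity between measures in $t$:
\[
dS-S\,dt=\E\big[(r_i(t+b)-r_i(t))\,dN_i(t+b)\big]+\E\big[r_i(t)\Delta_i(t)\,dN_i(t)\big]-\Psi(t,t+b]\,dt .
\]
The first term is nonnegative, because firms cannot gain by lowering their log price by $b$. Since $v\le e^v-1$, we have $r_i(t)\Delta_i(t)\ge br_i(t)+r_i(t)-r_i(t+b)$. Firms cannot gain by raising their log price by $b$, so the second term is at least $b\,\Psi(dt)$.

Integrate against a smooth $\phi\ge0$ with compact support in $(-\infty,0)$:
\[
-\int(\phi'+\phi)S\,dt\ \ge\ \int\Big[b\phi(s)-\int_{s-b}^s\phi\Big]\Psi(ds)=\frac{b^2}2\int\phi'\,d\Psi+O(b^3).
\]
The left side is $O(b^3)$ by Claim 1. Letting $b\to0$ gives $\int\phi'\,d\Psi\le0$. Thus the distributional derivative of $\Psi$ is nonnegative, which proves the claim. Take $\psi$ to be right-continuous.

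\textit{The threshold matching.} Log transaction prices have density $e^{-t}\psi(t)$. Let $Y_0$ be the probability of no trade. Lemma \ref{lem:max} gives $xY(x)\le Y_0$, and letting $x\uparrow1$ shows that $\psi(0-)\le Y_0$. Define a measure $\nu$ on $(0,\Lambda]$ by
\[
\int_{[k,\Lambda]}e^{-K}\,d\nu(K)=\psi(-k).
\]
In Lemma \ref{lem:threshold}, the cutoff $K$ produces the density $e^{-K}e^{-t}$ on $[-K,0]$. Cutoffs distributed according to $\nu$ therefore produce the density $e^{-t}\psi(t)$. In particular $\int(1-e^{-K})\,d\nu=1-Y_0$, so $\nu$ has total mass $1-Y_0+\psi(0-)\le1$. Give the remaining individuals the cutoff $0$.

The distributor's payoff is linear in the distribution of cutoffs, so a single cutoff is optimal.
\end{proof}

\subsection{A retail platform with its own product}\label{sec:hybrid}

Suppose that the platform also sells a product, at zero cost, which suits each individual independently with probability $\sigma\in(0,1)$. As part of the design, it commits to whether to show this product to $i$ and at what price $p_0(i)$. Ties go to the independent firms. The platform maximizes total profit plus $\alpha\,CS$.

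Anderson and Bedre-Defolie (2024) find that a platform with its own product raises its commission and harms consumers. The next result reaches a similar conclusion when the platform can use any matching, any disclosure policy, and personalized prices for its own product.

\begin{proposition}\label{prop:hybrid}
Let $K=(1-\sigma)/\theta$, and suppose that $\theta>\sigma/4$ and $\Lambda\ge K$. It is optimal to show everyone a common list of independent firms with mass $K$, together with the platform's product at price $1$. In every optimal design $CS=1-(1+K)e^{-K}$, which is strictly decreasing in $\sigma$.
\end{proposition}

\begin{proof}
We may assume that the platform's product is always shown, since offering it at price $1$ does not affect the firms. Let $k=1-\sigma$. In this proof, $P$, $Y$ and $y_i$ refer to the independent firms alone, and $Y_0$ is the probability that none of them suits. Put $D=\E(P-p_0)^+$. The platform's product lowers the expected price by $\sigma D$, and there is no trade with probability $kY_0$. So $CS=1-\E P+\sigma D$, and the platform's payoff is
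\begin{equation}\label{eq:hybrid}
\alpha+\theta(\E P-\sigma D)-kY_0 .
\end{equation}

Repeat the proof of Lemma \ref{lem:max}, dividing the offers above $x$ into two classes. Class $1$ has $p(i,j)\le p_0(i)$, and class $2$ has $p(i,j)>p_0(i)$. Let $A^s_i(z)$ be the part of $A_i(z)$ due to class $s$. Let $\Pi^s$ be the profit that class $s$ would earn at these prices if the platform's product were absent. Offers in class $2$ escape that product with probability $k$, and with probability at least $k$ after a price cut. So (\ref{eq:dev}) becomes
\[
\E\int\hat y_i\,(A_i^1+kA_i^2)\,dz\le\delta\,(\Pi^1+k\Pi^2).
\]

Inequality (\ref{eq:border}) holds for each class separately. Also $A\ge e^r(1-e^{-A})-(e^r-1-r)$ for every $r$. Apply this with $r=\eta_s\delta$, for constants $\eta_s>0$, over the range of $z$ on which $A_i^s$ can be positive:
\[
\E\int\hat y_iA_i^s\,dz\ \ge\ e^{\eta_s\delta}\eps\,\Pi^s-\big(e^{\eta_s\delta}-1-\eta_s\delta\big)\big(B^s+O(\eps)\big).
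\]
Here $B^2=\E(P-\max\{x,p_0\})^+\le D$ and $B^1=\E(P-x)^+-B^2$. Take $\eta_1=1$ and $\eta_2=\eta$. Combine the last two displays, divide by $\delta^2/2$, and let $\eps\to0$:
\[
\Pi^1+k(2\eta-1)\Pi^2\le B^1+k\eta^2B^2 .
\]
Choose $\eta=(1+k)/(2k)$, so that $k(2\eta-1)=1$ and $k\eta^2=1+\sigma^2/(4k)$. Since $\Pi^1+\Pi^2=\E[P\one\{P>x\}]-Y_0$, we conclude that
\begin{equation}\label{eq:hybridmax}
xY(x)\le Y_0+\frac{\sigma^2}{4k}D .
\end{equation}

Use $Y\le1$ below $e^{-K}$ and (\ref{eq:hybridmax}) above it. This gives $\E P\le e^{-K}+K\big(Y_0+\sigma^2D/(4k)\big)$. Because $\theta K=k$, the payoff (\ref{eq:hybrid}) is at most
\[
\alpha+\theta e^{-K}-\sigma D\,(\theta-\sigma/4).
\]
The proposed design has $D=0$, $Y_0=e^{-K}$ and $\E P=(1+K)e^{-K}$, so it attains $\alpha+\theta e^{-K}$.

Any optimal design must therefore have $D=0$, with $Y=1$ below $e^{-K}$ and $Y=Y_0/x$ above it. Inequality (\ref{eq:hybridmax}) then forces $Y_0\ge e^{-K}$, while $Y\le1$ forces $Y_0\le e^{-K}$. The formula for $CS$ follows.
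\end{proof}

The platform's product is a fallback for individuals whom no independent firm suits. The wider its appeal, the less the platform loses by shortening the list. Comparing this with Corollary \ref{cor:cs}, what harms individuals in these two settings is the platform's control over a price. A financial stake alone does not harm them.

\appendix
\section*{Appendix}
\section{Equilibria with zero costs}

\begin{lemma}\label{lem:atoms}
Let costs be zero. In any equilibrium of any design in Section \ref{sec:model}, for almost every $i$ the distribution of prices in $i$'s matching set is atomless and is supported on $[e^{-\Lambda},1]$.
\end{lemma}

\begin{proof}
The price $1$ earns at least $e^{-\Lambda}$ per matched individual, so no firm charges less than $e^{-\Lambda}$. Now let a firm multiply all of its prices by $1-\eps$. As $\eps\to0$, its probability of selling to $i$, when it suits her, converges to $y_i(p-)\ge d_i(p)$. The inequality is strict when $p$ is an atom for $i$. If a positive mass of individuals faced atoms, a positive mass of firms would gain from this deviation.
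\end{proof}

\begin{proof}[Proof of the last statement of Lemma \ref{lem:threshold}]
Let the positive cutoffs be $K_1<\dots<K_n$, held by masses $\mu_k>0$ of individuals, and put $K_0=0$. Let $\nu_r$ be the measure of log prices charged by the firms in $(K_{r-1},K_r]$. Let $N_r=\nu_1+\dots+\nu_r$, with $N_0=0$. These measures are atomless by Lemma \ref{lem:atoms}. A firm in the $r$th group that sets log price $t$ earns
\[
\sum_{k\ge r}\mu_k\exp\big(t-N_k(-\infty,t]\big).
\]
This function is continuous, so it is maximized at every $t$ in the support of $\nu_r$.

Moving from such a $t$ down to $t'$ multiplies the $k$th term by $\exp(N_k(t',t]-(t-t'))$. This factor is smallest for $k=r$, so $N_r(t',t]\le t-t'$. The same inequality holds for all $t'<t\le0$, by induction on $r$. Indeed, let $t_1$ be the largest point of the support of $\nu_r$ in $[t',t]$, or $t'$ if there is none. Then
\[
N_r(t',t]=N_r(t',t_1]+N_{r-1}(t_1,t]\le t-t' .
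\]
Thus every $N_k$ has a density of at most one.

Moving from $t$ up to $0$ multiplies the $k$th term by $\exp(-t-N_k(t,0])$, which is at least one. Optimality therefore requires $N_k(t,0]=-t$ whenever $t$ is in the support of $\nu_r$ and $k\ge r$. Taking $t$ to be the lowest point of the support of $N_k$ gives $t=-K_k$. Hence $N_k$ is Lebesgue measure on $[-K_k,0]$, as it is under the prices $p_j=e^{-j}$.
\end{proof}

\end{document}
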